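\documentclass{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Tm}{\op{Tm}}
\newcommand{\nf}{\op{nf}}
\newcommand{\ev}{\op{ev}}
\newcommand{\can}{\op{can}}
\newcommand{\lam}{\op{lam}}
\newcommand{\tree}{\op{tree}}
\newcommand{\inj}{\op{in}}
\newcommand{\is}{\op{is}}
\newcommand{\out}{\op{out}}
\newcommand{\case}{\op{case}}
\newcommand{\abort}{\op{abort}}
\newcommand{\cond}{\op{if}}
\newcommand{\true}{\op{tt}}
\newcommand{\false}{\op{ff}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
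\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Normalization by Evaluation for Sums and the Empty Type\\ over Algebraic Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Berry and Fiore obtain a sound and strongly complete normalization function for the simply typed $\lambda$-calculus over one base type without using neutral or normal terms.
We extend their theorem to the calculus with products, extensional sums, the empty type, and an arbitrary algebraic theory on the base type.
A computable normalization function exists exactly when the algebraic theory has a decidable word problem.
The proof evaluates terms in sheaves over truth assignments to unquotiented Boolean terms, and again uses neither neutral nor normal terms.
For several base types, conversion of Boolean terms always reduces to the word problem of the theory.
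So does conversion at all types for a class of theories that includes the pure calculus decided by Scherer.
The unrestricted statement is false already for two base types: there is a finite convergent rewriting system on one sort over which conversion becomes undecidable when a single uninterpreted base type is added.
\end{abstract}

\section{Introduction}

\cite{berry}, building on \cite{cubric}, give a categorical account of normalization by evaluation for the simply typed $\lambda$-calculus with function types over a single base type.
Their main theorem provides a computable function $\nf$ on terms which is \emph{sound} and \emph{strongly complete}:
\[
\nf(t)\cong t\enspace,\qquad\qquad t\cong t'\ \Rightarrow\ \nf(t)\equiv\nf(t')\enspace.
\]
Here $\cong$ is conversion and $\equiv$ is $\alpha$-equivalence.
We call any function with these two properties a \emph{normalization function}.
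Their construction quotes into, and unquotes from, arbitrary unquotiented terms, so that no grammar of normal forms is needed.
Among the extensions that they leave open are constants with equations, and sums.

These two extensions interact.
Over the theory of rings, with $p:\iota\to 2$, we have
\begin{equation}\label{eq:intro}
g\bigl(\lambda x.\,\cond(p\,((x+y)-x),\,x,\,y)\bigr)\ \cong\ \cond\bigl(p\,y,\ g\,(\lambda x.\,x),\ g\,(\lambda x.\,y)\bigr)\enspace,
\end{equation}
where an algebraic equation is what allows a test to leave the scope of a binder.
The empty type adds a further difficulty: two terms that are distinct in one context may become equal in a larger one.

\subsection{Contributions}

Let $\Lambda(\T)$ be the calculus with type formers $1,\times,\to,0,+$ and all their $\beta\eta$-laws over an algebraic theory $\T$.
It presents the free bicartesian-closed category on $\T$.
We ask whether a decision procedure for $\T$ yields a normalization algorithm for $\Lambda(\T)$.

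For one base type the answer is yes, with no further hypothesis on $\T$ (theorem~\ref{thm:main}).
The same holds for several base types if each has a closed term.
In contexts that inhabit every base type, the normal form is computed directly by evaluation.
In other contexts, finitely many evaluations decide conversion, and a representative is then found by search.

For every many-sorted theory, we decide conversion of Boolean terms from the word problem of $\T$ (theorem~\ref{thm:boolean}).
The answer at all types is again yes for \emph{separated} theories (theorem~\ref{thm:separated}).
These include free signatures, monoids, and categories with finitely many objects, each with any additional uninterpreted base types.
This is the only result for which we use normal $\lambda$-terms.

For two base types the answer in general is no.
It fails when the second base type is uninterpreted (theorem~\ref{thm:undecidable}), and, if operations may involve both, it fails without the empty type (theorem~\ref{thm:undecidable2}).
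None of our proofs has been formalized in a proof assistant.

\subsection{Related Work}

Earlier results treat equations and extensional sums separately.
We know of no earlier decision procedure for their combination.

\subsubsection{Algebraic Theories}

\cite{breazu} reduces $\beta\eta$-conversion over an algebraic theory, without sums, to provability in that theory.
Normalization by evaluation, due to \cite{berger}, has been combined with additional equations by \cite{allais} and \cite{corbyn}.
As in the latter work, we interpret base types by algebras freely generated by syntax.

\subsubsection{Sums}

Conversion with binary sums and no equations was decided by \cite{ghani}; see also \cite{lindley}.
\cite{adhs} normalize that calculus using sheaves over contexts constrained by neutral terms.
Their work, and that of \cite{balat}, uses the Grothendieck logical relations of \cite{fioresimpson}.
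We take from these papers the use of sheaves and the form of our soundness argument.
Quotation by decision trees appears in \cite{uustalu}.
Our site differs in being built from unquotiented terms, following \cite{berry}, with no consistency condition on its constraints.

The strongest earlier result on sums is that of \cite{scherer}, who decides the pure calculus with the empty type by focusing, and proves it complete for finite sets.
Theorem~\ref{thm:separated} contains his decidability result as the case of no operations.
With equations, even completeness for arbitrary sets fails (section~\ref{sec:undecidable}).

\subsection{Organization}

Section~\ref{sec:syntax} sets up the calculus, and section~\ref{sec:structure} builds the sheaf model.
Section~\ref{sec:nbe} derives the normalization algorithm and proves the main theorem.
Section~\ref{sec:several} treats several base types, and section~\ref{sec:conclusions} concludes.

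\section{Simply Typed Syntax with Sums and Equations}\label{sec:syntax}

\subsection{Types and Terms}

\begin{definition}[Algebraic Theory]
An \emph{algebraic theory} $\T$ consists of a finite set of sorts, an effectively given countable set of operations $o:Y_1,\dots,Y_k\to Y$, and a set of equations, each in a context of sorted variables.
Carriers of algebras may be empty.
We write $F(K)$ for the free algebra on a sorted set $K$.
The \emph{word problem} of $\T$ asks whether two algebraic terms over a given finite $K$ are equal in $F(K)$.
We say \emph{$\T$-computable} and \emph{$\T$-decidable} when an oracle for this problem is allowed.
\end{definition}

\begin{definition}[$\Lambda(\T)$]
Types and terms are given as follows, where $Y$ ranges over the sorts.
\begin{align*}
A&::=Y\mid 1\mid A\times A\mid A\to A\mid 0\mid A+A\\
t&::=x\mid o(t,\dots,t)\mid\star\mid\langle t,t\rangle\mid\pi_i\,t\mid\lambda x.\,t\mid t\,t\mid\abort\,t\mid\inj_i\,t\mid\case(t,x.t,x.t)
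\end{align*}
Terms are intrinsically typed and use de Bruijn indices, so $\equiv$ is identity.
We display variable names and leave weakening implicit.
The set of terms of type $A$ in context $\Gamma$ is $\Tm(\Gamma,A)$.

\emph{Conversion} is the least congruence closed under substitution that contains the equations of $\T$, the $\beta$-laws, the $\eta$-laws for $1,\times,\to$, and the $\eta$-laws
\[
t[s/z]\cong\case\bigl(s,\ x.\,t[\inj_1x/z],\ x.\,t[\inj_2x/z]\bigr)\enspace,\qquad t\cong\abort\,s\enspace.
\]
Conversion depends on the context, and need not be reflected by weakening.
\end{definition}

We use the standard fact that a $\T$-algebra in a bicartesian-closed category determines an interpretation of $\Lambda(\T)$ under which convertible terms are equal.
A context $\Gamma$ \emph{inhabits} $A$ if $\Tm(\Gamma,A)$ is non-empty.
It is \emph{full} if it inhabits every sort.

\begin{lemma}[Inhabitation]\label{lem:inhabit}
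Inhabitation is decidable.
For every type $A$, a full context inhabits $A$ or $A\to0$.
\end{lemma}
\begin{proof}
Inhabitation is intuitionistic propositional provability from $\Gamma$ and the formulas $Y_1\wedge\dots\wedge Y_k\to Y$ given by the operations.
These formulas are finitely many up to equivalence, so the decision procedure of \cite{gentzen} applies.
The second claim follows by induction on $A$.
\end{proof}

\subsection{Conditional Conversion}

Put $2\triangleq1+1$, with its constants $\true,\false$ and conditional $\cond(b,s,t)$.
For $s:A_1+A_2$ and $d:A_i$, let $\is_i\,s:2$ be the case analysis on $s$ whose $i$th branch is $\true$ and whose other branch is $\false$.
Let $\out_i^d\,s:A_i$ be the case analysis whose $i$th branch returns its bound variable and whose other branch is $d$.

\begin{definition}
For $b:2$, write $s\cong_bt$ when $\cond(b,s,t)\cong t$.
\end{definition}

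\begin{lemma}\label{lem:cond}
The set $\B(\Gamma)\triangleq\Tm(\Gamma,2)/{\cong}$ is a Boolean algebra, and the following hold.
\begin{enumerate}
\item The relation $\cong_b$ is a congruence, also under binders, and contains $\cong$. We have $b\cong_b\true$, and $\true\cong_b\false$ if and only if $b\cong\false$.
\item The set $\{b\mid s\cong_bt\}$ is an ideal of $\B(\Gamma)$. It contains $\true$ if and only if $s\cong t$.
\item For $s:A_1+A_2$ we have $s\cong_{\is_is}\inj_i(\out^d_i\,s)$.
\item Let $b,s,t,t'$ be terms in $\Gamma$ with $b\le\is_i\,s$. If $t\cong_bt'$ in $(\Gamma,z:A_i)$, then $t\cong_bt'$ in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the $\eta$-law, an equation involving finitely many Boolean terms of $\Gamma$ may be checked by replacing them with $\true$ and $\false$ in all ways.
This gives the Boolean algebra laws.
It also gives $C[\cond(b,s,t)]\cong\cond(b,C[s],C[t])$ whenever $C[-]$ binds no variable of $b$, and shows that $s\cong_bt$ holds exactly when $\cond(b,s,r)\cong\cond(b,t,r)$ for all $r$.
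Item~1 follows.
For item~2, use
\[
\cond(b\wedge b',s,t)\cong\cond(b',\cond(b,s,t),t)\enspace,\qquad
\cond(b\vee b',s,t)\cong\cond(b,s,\cond(b',s,t))\enspace.
\]
Item~3 follows from the $\eta$-law for $s$.
For item~4, since $b\le\is_i\,s$, the term $\cond(b,t,t')$ converts to the case analysis on $s$ with $i$th branch $\cond(b,t,t')$ and other branch $t'$.
Both branches convert to $t'$.
\end{proof}

\begin{definition}
A Boolean $b$ in $\Gamma$ \emph{excludes} a type $A$ if $b\cong\false$ in $(\Gamma,x:A)$.
\end{definition}

Exclusion is preserved by weakening and by decreasing $b$.

\begin{lemma}\label{lem:exclude}
Suppose that $b$ excludes $A$.
Then $s\cong_bt$ for all $s,t:A\to B$.
Moreover, $b\wedge\is_i\,s\cong\false$ for all $s:A_1+A_2$ with $A_i=A$.
\end{lemma}
\begin{proof}
In $(\Gamma,x:A)$ any two terms of the same type are related by $\cong_b$.
For the first claim, abstract $s\,x\cong_bt\,x$.
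For the second, apply lemma~\ref{lem:cond}(4) to $\true$ and $\false$ under $b\wedge\is_i\,s$.
\end{proof}

\subsection{Prime Contexts}

The next lemma is our means of handling the empty type.

\begin{definition}
A \emph{scope} is a set $\Phi$ of types that is closed under subformulas and contains $2$ and the sorts.
A \emph{$\Phi$-context} has all its types in $\Phi$.
A \emph{$\Phi$-term} is a term in a $\Phi$-context all of whose subterms have types in $\Phi$.

A $\Phi$-context $\Gamma$ is \emph{prime} if it does not inhabit $0$, and inhabits a summand of every sum in $\Phi$ that it inhabits.
A Boolean in $\Gamma$ is \emph{decisive} if it excludes every type in $\Phi$ that $\Gamma$ does not inhabit.
For finite $S\subseteq\Phi$, let $\Gamma_S$ be $\Gamma$ extended by one variable of each type in $S$.
\end{definition}

\begin{lemma}[Saturation]\label{lem:saturate}
Let $\Phi$ be a finite scope, $\Gamma$ a $\Phi$-context, and $c$ a proper filter of $\B(\Gamma)$.
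There is $S\subseteq\Phi$ such that $\Gamma_S$ is prime, $c$ generates a proper filter of $\B(\Gamma_S)$, and some member of $c$ is decisive in $\Gamma_S$.
\end{lemma}
\begin{proof}
Take $S$ maximal such that no member of $c$ converts to $\false$ in $\Gamma_S$.
By maximality, each $A\in\Phi\setminus S$ is excluded in $\Gamma_S$ by some $b_A\in c$.
Their conjunction $b\in c$ is decisive.
Since $b\not\cong\false$ in $\Gamma_S$, this context does not inhabit $0$.
By lemma~\ref{lem:exclude}, it also inhabits no sum both of whose summands are excluded by $b$.
Hence it is prime.
\end{proof}

\section{Categorical Structure of Unquotiented Syntax}\label{sec:structure}

Fix a scope $\Phi$, either finite or consisting of all types, and a prime context $\Gamma$.
Call a type \emph{live} if $\Gamma$ inhabits it.
For live $A$, let $d_A$ be the first element of $\Tm(\Gamma,A)$ in a fixed effective enumeration.
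When $\out_i$ has no superscript, its default is $d_{A_i}$.

\subsection{Sheaves over Valuations}

In this section $\Delta$ ranges over the extensions of $\Gamma$ by variables of live types.
They all inhabit the same types as $\Gamma$.
A \emph{thinning} $\rho:\Delta'\to\Delta$ is an injection of the variables of $\Delta$ into those of $\Delta'$ that preserves types and order and fixes $\Gamma$.
It acts on terms by $m\mapsto m[\rho]$.

Write terms in prefix notation and order them lexicographically, with the de Bruijn indices in numerical order before all other symbols.
Thinnings are strictly monotone for this order.
Indeed, the first position at which two terms differ lies under the same binders in both, and there a thinning acts on indices by a strictly increasing map.

\begin{definition}[Valuations]
A \emph{valuation} on $\Delta$ is any function $\omega:\Tm(\Delta,2)\to\{\true,\false\}$.
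It need not respect conversion.
The valuations form a space $\Omega(\Delta)$ with the product topology.
A thinning $\rho:\Delta'\to\Delta$ sends $\omega\in\Omega(\Delta')$ to the valuation $\rho\omega:m\mapsto\omega(m[\rho])$.
\end{definition}

A continuous map from a clopen set of valuations to a discrete set depends on finitely many coordinates.
The clopen sets form the free Boolean algebra on $\Tm(\Delta,2)$, so there is a canonical homomorphism from them to $\B(\Delta)$, commuting with thinnings.
We use it tacitly in writing $s\cong_\varphi t$ for a clopen set $\varphi$.

\begin{construction}[The Topos $\E$]
Consider the category whose objects are pairs $(\Delta,\varphi)$ with $\varphi\subseteq\Omega(\Delta)$ clopen, and whose morphisms $(\Delta',\varphi')\to(\Delta,\varphi)$ are the thinnings that send $\varphi'$ into $\varphi$.
The finite clopen partitions of $\varphi$ cover $(\Delta,\varphi)$; in particular, the empty family covers $(\Delta,\emptyset)$.
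Partitions pull back along morphisms, so this is a site.
Let $\E$ be its category of sheaves.
\end{construction}

Products and exponentials in $\E$ are those of presheaves.
We write $v_\rho(a)$ for the application of a section $v$ of an exponential, along a morphism $\rho$, to a section $a$.
A section of a coproduct $P_1+P_2$ over $(\Delta,\varphi)$ is a clopen partition $\varphi=\varphi_1\sqcup\varphi_2$ with sections $v_i\in P_i(\Delta,\varphi_i)$.

\begin{construction}[Sheaves of Terms]
For a presheaf $K$ on contexts and thinnings, let $K^\sharp(\Delta,\varphi)$ be the set of continuous maps $f:\varphi\to K(\Delta)$.
The restriction of $f$ along $\rho$ is $\omega\mapsto f(\rho\omega)[\rho]$.
Then $K^\sharp$ is a sheaf, and $(-)^\sharp$ preserves finite products.
Put $R_A\triangleq\Tm(-,A)^\sharp$.
\end{construction}

We identify a term with the corresponding constant section.
Application, pairing, $\pi_i$, $\inj_i$ and $\out_i$ act pointwise on the sheaves $R_A$.

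\subsection{Abstraction and Algebraic Representatives}

\begin{construction}[Decision Trees]
Let $V\subseteq\Tm(\Delta,2)$, and let $g:\{\true,\false\}^V\to\Tm(\Delta,A)$ be continuous.
Let $b_1<\dots<b_k$ be the coordinates on which $g$ depends.
The term $\tree(g)$ is the complete binary tree of conditionals that tests $b_1,\dots,b_k$ in order and has the values of $g$ at its leaves.
Each assignment $\sigma$ to $b_1,\dots,b_k$ determines a clopen set, and
\begin{equation}\label{eq:tree}
\tree(g)\cong_\sigma g(\sigma)\enspace.
\end{equation}
\end{construction}

\begin{construction}[Abstraction]
Let $A$ be live, and let $V$ be the set of Boolean terms of $(\Delta,x:A)$ in which $x$ occurs.
Then $\Omega(\Delta,x:A)=\Omega(\Delta)\times\{\true,\false\}^V$.
Write $\varphi^+\triangleq\varphi\times\{\true,\false\}^V$, and define
\[
\lam:R_B((\Delta,x:A),\varphi^+)\to R_{A\to B}(\Delta,\varphi)\enspace,\qquad
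\lam(f)(\omega)\triangleq\lambda x.\,\tree(f(\omega,-))\enspace.
\]
\end{construction}

The map $\lam(f)$ is continuous because $f$ depends on finitely many coordinates.
Moreover, $\lam$ is natural in $(\Delta,\varphi)$.
Indeed, a thinning lifted under $x$ is injective and monotone on terms, and it preserves and reflects the occurrence of $x$.
It therefore carries the ordered tests and the leaves of the one tree to those of the other.

\begin{construction}[Algebraic Representatives]
Let $G(\Delta)$ be the sorted set of all terms of base type in $\Delta$, together with a new element $\delta_Y$ for each live sort $Y$.
The sheaves $N_Y\triangleq(F(G(-))_Y)^\sharp$ form a $\T$-algebra in $\E$.
If $Y$ is not live, then $N_Y$ is initial.

A finite set $M$ of terms \emph{supports} $\xi\in F(G(\Delta))$ if $\xi$ lies in the subalgebra generated by $M$ and the $\delta_Y$.
Equivalently, $\xi$ is fixed by the endomorphism $r_M$ that fixes $M$ and sends every other generator of sort $Y$ to $\delta_Y$.
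As $r_Mr_{M'}=r_{M\cap M'}$, there is a least support $m_1<\dots<m_k$.
Let $\tau(z_1,\dots,z_k,\vec\delta\,)$ be the first algebraic term that denotes $\xi$ under $z_j\mapsto m_j$, in a fixed enumeration starting with the variables.
Define
\[
\can(\xi)\triangleq\tau(m_1,\dots,m_k,\vec d\,)\enspace,
\]
where each $\delta_Y$ has been replaced by $d_Y$.
\end{construction}

\begin{lemma}\label{lem:can}
The map $\can$ is $\T$-computable and commutes with thinnings.
It satisfies $\can(m)\cong m$ for terms $m$, and $\can(o(\xi_1,\dots,\xi_k))\cong o(\can\,\xi_1,\dots,\can\,\xi_k)$.
\end{lemma}
\begin{proof}
An injection between sets of generators that contain the $\delta_Y$ has a retraction, so it induces an injection of free algebras.
Thus equality in $F(G(\Delta))$ reduces to the word problem, which gives computability.
For the same reason thinnings preserve least supports.
They also preserve their order, and hence the term $\tau$.
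Finally, the class of $\can(\xi)$ is the image of $\xi$ under the homomorphism to terms modulo conversion given by $m\mapsto m$ and $\delta_Y\mapsto d_Y$.
\end{proof}

\subsection{Interpretation}

\begin{construction}
Interpret each sort $Y$ by $N_Y$, and each type former by the corresponding structure of $\E$, with one exception: $\sem{A\to B}\triangleq0$ if $A\to B$ is not live.
By induction, $\sem A$ is initial whenever $A$ is not live.
\end{construction}

\begin{lemma}\label{lem:interp}
Terms $\Xi\vdash t:A$ have interpretations $\sem t:\sem\Xi\to\sem A$ that are invariant under conversion.
In contexts of live types they obey the usual clauses.
\end{lemma}
\begin{proof}
Let $\mathcal C$ have the types as objects.
Let $\mathcal C(A,B)$ be $\E(\sem A,\sem B)$ if $A\to B$ is live, and empty otherwise.
The live types are closed under deduction, so $\mathcal C$ is a category with finite products and coproducts, computed as in $\E$.
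It contains the $\T$-algebra $(N_Y)_Y$.

For exponentials, note that $C\times A\to B$ is live exactly when $C\to(A\to B)$ is.
Suppose that both are live.
If $A\to B$ is live, the bijection $\mathcal C(C\times A,B)\cong\mathcal C(C,A\to B)$ is that of $\E$.
Otherwise $C$ is not live, and both sets are singletons.
Hence $\mathcal C$ is bicartesian closed, and we interpret terms in it.
\end{proof}

\begin{construction}[Quote and Unquote]
For live $A\in\Phi$ we define morphisms $q_A:\sem A\to R_A$ and $u_A:R_A\to\sem A$ of $\E$ by induction on $A$.
\begin{itemize}
\item At a sort, $q$ applies $\can$, and $u$ is the inclusion of generators.
\item At $1$, $q$ is constantly $\star$. At a product, $q(v_1,v_2)\triangleq\langle q\,v_1,q\,v_2\rangle$ and $u(f)\triangleq(u(\pi_1f),u(\pi_2f))$.
\item At $A\to B$ with $A$ live, $B$ is live too. With $w:((\Delta,x:A),\varphi^+)\to(\Delta,\varphi)$ the weakening, put
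\[
q(v)\triangleq\lam\bigl(q_B(v_w(u_A\,x))\bigr)\enspace,\qquad
u(f)_\rho(a)\triangleq u_B\bigl(f[\rho]\ (q_A\,a)\bigr)\enspace.
\]
\item At $A\to B$ with $A$ not live, $\sem{A\to B}$ is terminal, and $q$ is constantly $d_{A\to B}$.
\item At $A_1+A_2$, the map $q$ is $\inj_i\circ q_{A_i}$ on each live summand; a summand that is not live is initial.
To define $u(f)$ over $(\Delta,\varphi)$, first partition $\varphi$.
If both summands are live, put
\[
\varphi_1\triangleq\{\omega\in\varphi\mid\omega(\is_1\,f(\omega))=\true\}\enspace,\qquad\varphi_2\triangleq\varphi\setminus\varphi_1\enspace.
\]
Otherwise, by primeness, exactly one summand $A_i$ is live, and we put $\varphi_i\triangleq\varphi$.
Over $\varphi_i$, for live $A_i$, take the section $u_{A_i}(\out_i\,f)$.
\end{itemize}
The partition in the last clause is clopen, and commutes with restriction by the definition of $\rho\omega$.
The other clauses are composites of natural maps.
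\end{construction}

\begin{remark}
These maps correspond to the maps $\tilde q$ and $\tilde u$ of \cite{berry}, with $\lam$ and application in place of their pre-exponential structure.
\end{remark}

\section{Computational Application: Normalization by Evaluation}\label{sec:nbe}

The scope $\Phi$ and the prime context $\Gamma$ remain fixed until section~\ref{sec:main}.

\subsection{Strong Completeness}

\begin{definition}[$\nf_\Gamma$]
Let $\gamma\triangleq(u\,x)_{x\in\Gamma}$, a section of $\sem\Gamma$ over $(\Gamma,\Omega(\Gamma))$.
For $\Gamma\vdash t:A$ with $A\in\Phi$, put
\[
\ev(t)\triangleq q_A(\sem t\gamma):\Omega(\Gamma)\to\Tm(\Gamma,A)\enspace,\qquad\nf_\Gamma(t)\triangleq\tree(\ev(t))\enspace.
\]
\end{definition}

\begin{theorem}[Strong Completeness]\label{thm:complete}
If $t\cong t'$, then $\ev(t)=\ev(t')$ and $\nf_\Gamma(t)\equiv\nf_\Gamma(t')$.
The term $\nf_\Gamma(t)$ is $\T$-computable from $\Gamma$ and $t$.
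\end{theorem}
\begin{proof}
The first claim is immediate from lemma~\ref{lem:interp}.

For the second, we give codes to sections.
A section of $R_A$ or $N_Y$ is coded by a finite table.
A section of a product is coded by a pair of codes, and a section of a sum by a partition with codes for its non-empty parts.
A section of an exponential is coded by an oracle program that takes a morphism of the site and a code of an argument to a code of the result.
By induction on types, restriction and amalgamation over a partition are computable on codes.
The clauses for $\sem t$, $q$ and $u$ are built from these two operations, from abstraction and application of programs, and from computable operations on tables, including $\can$ and $\tree$.
Which clause applies is decidable by lemma~\ref{lem:inhabit}.
Induction on terms and types therefore yields programs that track these maps, and so a table for $\ev(t)$.
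\end{proof}

\subsection{Soundness}

Fix a decisive Boolean $b$ in $\Gamma$.
In this subsection we consider only objects $(\Delta,\varphi)$ such that $\omega(b)=\true$ for all $\omega\in\varphi$.
Thus $\varphi\le b$ in $\B(\Delta)$.
We glue the model to the syntax by a logical relation.

\begin{definition}
Let $A\in\Phi$ be live and $t\in\Tm(\Delta,A)$.
For $f\in R_A(\Delta,\varphi)$, write $f\triangleright t$ if $m\cong_{f^{-1}(m)}t$ for every value $m$ of $f$.
For $v\in\sem A(\Delta,\varphi)$, define $v\Vdash t$ as follows.
\begin{itemize}
\item At a sort, $q\,v\triangleright t$.
\item At $1$, and at a function type whose domain is not live, always.
\item At a product, $v_i\Vdash\pi_i\,t$ for $i=1,2$.
\item At any other function type, $v_\rho(a)\Vdash t[\rho]\,s$ for every morphism $\rho$ into $(\Delta,\varphi)$ and all $a\Vdash s$ over its domain.
\item At a sum, where $v=(\varphi_1,\varphi_2,v_1,v_2)$: for each live summand, $t\cong_{\varphi_i}\inj_i(\out_i\,t)$ and $v_i\Vdash\out_i\,t$.
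\end{itemize}
\end{definition}

Both relations are preserved by restriction, and by replacing $t$ with any $t'\cong_\varphi t$.
Both are \emph{local}: they hold over $\varphi$ if they hold over every part of a finite clopen partition.
For $\triangleright$ these facts follow from lemma~\ref{lem:cond}(1,2), and for $\Vdash$ by induction on types.

\begin{lemma}\label{lem:qu}
If $v\Vdash t$, then $q\,v\triangleright t$.
If $f\triangleright t$, then $u\,f\Vdash t$.
\end{lemma}
\begin{proof}
We use simultaneous induction on the type.
At a sort, use lemma~\ref{lem:can}.
At $1$ and at products, use the $\eta$-laws.
At $A\to B$ with $A$ not live, $b$ excludes $A$, so $d_{A\to B}\cong_\varphi t$ by lemma~\ref{lem:exclude}.

Consider $A\to B$ with $A$ live.
If $f\triangleright t$ and $a\Vdash s$, then $f[\rho]\,(q\,a)\triangleright t[\rho]\,s$, and hence $u(f)_\rho(a)\Vdash t[\rho]\,s$.
If $v\Vdash t$, then $u\,x\Vdash x$ gives $g\triangleright t\,x$ for $g\triangleq q(v_w(u\,x))$.
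Partition $\varphi$ into clopen sets $\psi$ on which $\omega\mapsto g(\omega,-)$ has a constant value $g_\psi$.
For each leaf $\sigma$ of $\tree(g_\psi)$, the section $g$ is constant on $\psi^+\cap\sigma$.
By \eqref{eq:tree},
\[
\tree(g_\psi)\ \cong_{\psi^+\cap\sigma}\ g_\psi(\sigma)\ \cong_{\psi^+\cap\sigma}\ t\,x\enspace.
\]
Taking the join over $\sigma$ and abstracting gives $\lambda x.\,\tree(g_\psi)\cong_\psi t$.
Hence $q\,v\triangleright t$.

Consider a sum.
If $v\Vdash t$, then over $\varphi_i$ we have $\inj_i(q\,v_i)\triangleright\inj_i(\out_i\,t)\cong_{\varphi_i}t$, and locality applies.
If $f\triangleright t$, we may assume by locality that $f$ is a constant $m\cong_\varphi t$.
The partition chosen by $u$ satisfies $\varphi_i\le\is_i\,m$ in $\B(\Delta)$.
This holds by definition if both summands are live, and by lemma~\ref{lem:exclude} otherwise.
Lemma~\ref{lem:cond}(3) now gives $t\cong_{\varphi_i}\inj_i(\out_i\,t)$, and the induction hypothesis gives $u(\out_i\,m)\Vdash\out_i\,t$.
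\end{proof}

\begin{lemma}\label{lem:fundamental}
Let $\Xi\vdash t:A$ be a $\Phi$-term, where the types in $\Xi$ are live.
If an environment $\vec v$ is related componentwise to a substitution $\theta$, then $\sem t\vec v\Vdash t[\theta]$.
\end{lemma}
\begin{proof}
We use induction on $t$.
Every term in $\Xi$ has a live type.
In particular, $t$ is not of the form $\abort\,s$, and the argument of an application has a live type.
Operations are handled by lemma~\ref{lem:can}.
Variables, $\star$, pairs, projections, applications and injections follow from the definition of $\Vdash$ and the $\beta$-laws.

For $\lambda x.\,s$ there is nothing to prove unless the domain is live.
In that case, if $a\Vdash r$, induction gives $\sem s(\vec v[\rho],a)\Vdash s[\theta[\rho],r]$, and this term converts to $(\lambda x.\,s)[\theta][\rho]\,r$.

For $t\equiv\case(s,x.t_1,x.t_2)$, let $\sem s\vec v=(\varphi_1,\varphi_2,v_1,v_2)$.
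If the $i$th summand is not live, then $\varphi_i$ is empty.
Otherwise, over $\varphi_i$, induction gives
\[
\sem t\vec v=\sem{t_i}(\vec v,v_i)\ \Vdash\ t_i[\theta,\out_i\,s[\theta]]\ \cong_{\varphi_i}\ t[\theta]\enspace.
\]
We conclude by locality.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Let $b$ be decisive and let $t$ be a $\Phi$-term in $\Gamma$.
Then $\ev(t)\triangleright t$ over $\{\omega\mid\omega(b)=\true\}$, and $\nf_\Gamma(t)\cong_bt$.
\end{theorem}
\begin{proof}
By lemma~\ref{lem:qu}, $\gamma$ is related to the identity substitution.
Lemmas~\ref{lem:fundamental} and~\ref{lem:qu} give the first claim.
With \eqref{eq:tree}, it gives $\nf_\Gamma(t)\cong_{b\wedge\sigma}t$ for each leaf $\sigma$ of $\nf_\Gamma(t)$.
Take the join over $\sigma$.
\end{proof}

\subsection{Sound and Strongly Complete Normalization}\label{sec:main}

We now let the context be arbitrary.

\begin{theorem}[Full Contexts]\label{thm:full}
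For every theory $\T$, the terms in full contexts have a $\T$-computable normalization function.
\end{theorem}
\begin{proof}
If $\Gamma$ inhabits $0$, send every term to $\abort\,s$, where $s$ is the first term of type $0$.
Otherwise take the scope of all types.
By lemma~\ref{lem:inhabit}, $\Gamma$ is prime and $\true$ is decisive.
So $\nf_\Gamma$ is a normalization function by theorems~\ref{thm:complete} and~\ref{thm:sound}.
\end{proof}

\begin{theorem}[Boolean Terms]\label{thm:boolean}
For every theory $\T$, conversion at type $2$ is $\T$-decidable in all contexts.
More precisely, let $\Gamma\vdash b:2$ be a $\Phi$-term for a finite scope $\Phi$.
Then $b\cong\false$ if and only if
\[
\nf_{\Gamma_S}(b)\equiv\nf_{\Gamma_S}(\false)\quad\text{for every $S\subseteq\Phi$ such that $\Gamma_S$ is prime.}
\]
\end{theorem}
\begin{proof}
Necessity follows from theorem~\ref{thm:complete}.
Suppose that $b\not\cong\false$, and apply lemma~\ref{lem:saturate} to the principal filter of $b$.
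We obtain a prime $\Gamma_S$ in which $b$ is decisive and $b\not\cong\false$.
If the two normal forms agreed, theorem~\ref{thm:sound} would give $\true\cong_bb\cong_b\false$ in $\Gamma_S$, contradicting lemma~\ref{lem:cond}(1).

Primeness is decidable by lemma~\ref{lem:inhabit}, so the criterion is effective.
Finally, two Booleans are convertible exactly when their symmetric difference converts to $\false$.
\end{proof}

\begin{theorem}[Correctness]\label{thm:main}
Suppose that $\T$ has one sort, or that every sort of $\T$ has a closed term.
Then $\Lambda(\T)$ has a sound and strongly complete $\T$-computable normalization function.
It has a computable one if and only if the word problem of $\T$ is decidable.
\end{theorem}
\begin{proof}
If every sort has a closed term, every context is full and theorem~\ref{thm:full} applies.
Suppose that there is one sort.
We decide $\Gamma\vdash s\cong t:A$ by recursion on $A$.
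\begin{itemize}
\item If $A$ is the sort, then $s$ shows that $\Gamma$ is full, and theorem~\ref{thm:full} applies.
\item If $A$ is $1$ or $0$, the terms are convertible.
\item At a product, compare the projections. At a function type, compare the applications to a new variable.
\item At $A_1+A_2$, compare $\is_1\,s$ with $\is_1\,t$ by theorem~\ref{thm:boolean}. For $i=1,2$, compare $\out_i^z\,s$ with $\out_i^z\,t$ in $(\Gamma,z:A_i)$.
\end{itemize}
The three conditions in the last clause are clearly necessary.
If they hold, then $s\cong_{\is_is}t$ in $(\Gamma,z:A_i)$ by lemma~\ref{lem:cond}(3), and hence in $\Gamma$ by lemma~\ref{lem:cond}(4).
Taking the join over $i$ gives $s\cong t$.

Conversion is therefore $\T$-decidable.
In a context that is not full, let $\nf(t)$ be the first term convertible with $t$.

Conversely, a computable normalization function decides conversion.
Two algebraic terms over $K$ are convertible exactly when they are equal in $F(K)$, as the interpretation in sets given by $F(K)$ shows.
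So the word problem is then decidable.
\end{proof}

\subsection{Examples}

\begin{example}[Rings]
Consider the left side of \eqref{eq:intro}.
The value of $(x+y)-x$ is the generator $y$, so the conditional consults the coordinate $\is_1(p\,y)$.
As $x$ does not occur in this term, $\lam$ does not test it.
The normal form is $\cond(\is_1(p\,y),\,g\,(\lambda x.\,x),\,g\,(\lambda x.\,y))$.
\end{example}

\begin{example}[The Empty Type]
Let $\T$ have no operations, and take variables $p:(\iota\to2)\to2$ and $p':((\iota\to0)\to2)\to2$.
Let $b$ be the Boolean saying that each of $p$ and $p'$ distinguishes the two constant functions.
In a prime context, one of $\iota$ and $\iota\to0$ is not live, and the corresponding constant functions have the same interpretation.
Hence $b\cong\false$ by theorem~\ref{thm:boolean}.
\end{example}

\section{Several Base Types}\label{sec:several}

With several sorts, a term of base type may live in a context that is not full.
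We first give a class of theories for which theorem~\ref{thm:boolean} still suffices, and then show that some restriction is necessary.

\subsection{Separated Theories}

\begin{definition}
A theory is \emph{separated} if $F$ sends every finite, non-empty, jointly injective family of maps of sorted sets $(K\to K_j)_j$ to a jointly injective family.
\end{definition}

A theory is separated if each element of $F(K)$ is determined, naturally in $K$, by a unique shape and a unique tuple of generators.
This covers theories without equations, semigroups and monoids.
It also covers categories with finitely many objects, regarded as theories of unary operations.
Adding sorts without operations preserves separatedness.

We need one result on normal forms, which asserts no uniqueness.
Every term converts to a normal form for $\beta$-reduction and commuting conversions; see \cite{prawitz}, and \citet[section~3]{lennon} for this calculus with constants.
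By $\eta$-expanding, and moving $\case$ and $\abort$ out of the arguments of operations, we obtain a term generated by the following grammar.
\begin{align*}
n&::=x\mid n\,t\mid\pi_i\,n\\
t&::=\tau(n,\dots,n)\mid\star\mid\langle t,t\rangle\mid\lambda x.\,t\mid\inj_i\,t\mid\abort\,n\mid\case(n,z.t,z.t)
\end{align*}
Here $\tau$ is an algebraic term, possibly a variable.
For the induction below we add the production $n::=\out_i^z\,n$, where $z$ is a variable.
We call the expressions $n$ \emph{neutral} and the expressions $t$ \emph{normal}, and regard both as parse trees.

Fix a finite scope $\Phi$, and consider only $\Phi$-contexts and terms with types in $\Phi$.
The type of a neutral term is a subformula of a type in its context, so normal terms are $\Phi$-terms.
By theorem~\ref{thm:complete}, theorem~\ref{thm:sound} therefore applies to all the terms under consideration.

\begin{definition}[Points]
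A \emph{point} is a pair $(\Gamma,c)$ with $c$ an ultrafilter of $\B(\Gamma)$.
Write $s\cong_ct$ if $s\cong_bt$ for some $b\in c$.
A point $(\Gamma',c')$ \emph{extends} $(\Gamma,c)$ if $\Gamma'$ extends $\Gamma$ and $c'$ contains the image of $c$.
A point is \emph{complete} if its context is prime and its ultrafilter has a decisive member.

A normal or neutral term is \emph{admissible} at $(\Gamma,c)$ if each of its subexpressions $\out_i^z\,n$ has all its free variables in $\Gamma$ and satisfies $\is_i\,n\in c$.
\end{definition}

Every point has a complete extension by lemma~\ref{lem:saturate}.
Lemma~\ref{lem:cond}(2) and the prime ideal theorem give two \emph{compactness} properties.
If $s\cong_ct$ for all ultrafilters $c$ of $\B(\Gamma)$, then $s\cong t$.
If $s,t$ are terms in an extension $\Gamma'$ of $\Gamma$, and $s\cong_{c'}t$ whenever $(\Gamma',c')$ extends $(\Gamma,c)$, then $s\cong_bt$ for some $b\in c$.

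At a complete point $(\Gamma,c)$ we use the model of section~\ref{sec:structure} for $\Gamma$.
Let $\omega_c$ be the valuation that is true exactly on $c$, and put $t^c\triangleq\ev(t)(\omega_c)$.
For admissible neutral terms, define
\[
x^*\triangleq x\enspace,\quad(n\,t)^*\triangleq n^*\,t^c\enspace,\quad(\pi_i\,n)^*\triangleq\pi_i\,n^*\enspace,\quad(\out_i^z\,n)^*\triangleq\out_i\,n^*\enspace.
\]

\begin{lemma}\label{lem:point}
The following hold at a complete point $(\Gamma,c)$.
\begin{enumerate}
\item $t^c\cong_ct$.
\item If $\tau(\vec n)\cong_c\tau'(\vec n)$ with $\vec n$ admissible, then $\tau(\vec n^{\,*})=\tau'(\vec n^{\,*})$ in $F(G(\Gamma))$.
\item If $A\to2\in\Phi$, and $s,t\in\Tm(\Gamma,A)$ satisfy $p\,s\cong p\,t$ in $(\Gamma,p:A\to2)$, then $s\cong_ct$.
\end{enumerate}
\end{lemma}
\begin{proof}
A clopen set contains $\omega_c$ exactly when its class in $\B(\Gamma)$ belongs to $c$.
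So item~1 follows from theorem~\ref{thm:sound}.

For item~2, let $b\in c$.
The term $b^c$ is $\true$ or $\false$, and item~1 forces it to be $\true$.
Hence $\sem b\gamma$ is true near $\omega_c$.
It follows that $s\cong_bt$ implies $\sem s\gamma=\sem t\gamma$ near $\omega_c$.
Next, induction on admissible $n$ shows that $n^*\cong_cn$, and that $\sem n\gamma=u(n^*)$ near $\omega_c$.
For an application, this holds because $\ev(t)$ is constantly $t^c$ near $\omega_c$.
For $\out_i^z\,n$, the $i$th summand is live because of $z$, and $\is_i\,n^*\in c$, so $\omega_c$ lies in the $i$th part of the partition chosen by $u(n^*)$.
The other cases are immediate.
Thus the value of $\sem{\tau(\vec n)}\gamma$ at $\omega_c$ is $\tau(\vec n^{\,*})$, which proves item~2.

For item~3, interpret $p\,s$ and $p\,t$ in the environment $(\gamma,u\,p)$ over $(\Gamma,p:A\to2)$.
Since the results agree, $\omega(\is_1(p\,s^c))=\omega(\is_1(p\,t^c))$ for every valuation $\omega$ extending $\omega_c$.
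Such a valuation is arbitrary on terms containing $p$.
Hence $s^c\equiv t^c$, and item~1 applies.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\T$ be separated, and let $s,t$ be admissible normal terms of the same type at $(\Gamma,c)$.
If $s\cong_{c'}t$ at every complete extension $(\Gamma',c')$, then $s\cong_ct$.
\end{lemma}
\begin{proof}
The \emph{weight} of a parse tree is its number of nodes, except that each occurrence of a variable bound by $\case(n,\dots)$ counts as one more than the weight of $n$.
The superscript of $\out$ is not counted.
We use induction on the sum of the weights of $s$ and $t$, for all points at once.
Neither term is of the form $\abort\,n$, since $\B(\Gamma)$ is non-trivial.

Suppose that one of the terms is a case analysis, say $s\equiv\case(n,z.s_1,z.s_2)$.
Choose $i$ with $\is_i\,n\in c$, and put $s'\triangleq s_i[\out_i^z\,n/z]$ in $(\Gamma,z:A_i)$.
This normal term has the weight that $s_i$ had inside $s$, which is less than that of $s$.
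By lemma~\ref{lem:cond}(3), $s\cong_{\is_in}s'$.
At each point $((\Gamma,z:A_i),c')$ extending $(\Gamma,c)$, the term $s'$ is admissible, and induction gives $s\cong_{c'}s'\cong_{c'}t$.
Compactness and lemma~\ref{lem:cond}(4) give $s\cong_ct$.

Otherwise the form of both terms is determined by their type.
For $\star$ there is nothing to prove, and for pairs we apply induction to the components.
For abstractions, we apply induction to the bodies at all points of $(\Gamma,x:A)$ extending $c$, and use compactness.
For $\inj_i\,s'$ and $\inj_j\,t'$, the existence of a complete extension forces $i=j$.
Applying $\out_i^{s'}$ shows that $s'$ and $t'$ satisfy the hypothesis, and induction applies.

There remains the case of a sort.
Write $s\equiv\tau(\vec n)$ and $t\equiv\tau'(\vec n)$, where $(n_k)_{k\in K}$ lists the outermost neutral occurrences of $s$ and of $t$.
Each complete extension $(\Gamma',c')$ gives a map $K\to G(\Gamma')$, namely $k\mapsto n_k^*$, which equalizes $\tau$ and $\tau'$ by lemma~\ref{lem:point}(2).
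Let $\sim$ be the intersection of the kernels of these maps.
As $K$ is finite, some finite non-empty family of them is jointly injective on $K/{\sim}$.
By separatedness, $\tau=\tau'$ in $F(K/{\sim})$.

It now suffices to prove $n_k\cong_cn_l$ for distinct $k\sim l$.
We have $n_k^*\equiv n_l^*$ at every complete extension.
So $n_k$ and $n_l$ have the same head variable and the same sequence of eliminations, up to arguments and defaults.
By lemma~\ref{lem:point}(1), corresponding arguments are convertible at every complete extension.
They are therefore related by $\cong_c$, by induction.
The defaults are irrelevant, by admissibility and lemma~\ref{lem:cond}(3).
\end{proof}

\begin{theorem}[Separated Theories]\label{thm:separated}
Let $\T$ be separated, and let $s,t\in\Tm(\Gamma,A)$.
Then $s\cong t$ if and only if $p\,s\cong p\,t$ in $(\Gamma,p:A\to2)$.
Consequently, $\Lambda(\T)$ has a $\T$-computable normalization function.
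\end{theorem}
\begin{proof}
Suppose that $p\,s\cong p\,t$.
Choose a finite scope containing $A\to2$ and the types of $\Gamma$.
We may take $s$ and $t$ to be normal without the production for $\out$, and so admissible at every point.
Lemmas~\ref{lem:point}(3) and~\ref{lem:stable} give $s\cong_ct$ for all $c$, and hence $s\cong t$.
The converse is congruence.
Theorem~\ref{thm:boolean} now decides conversion, and we let $\nf(t)$ be the first term convertible with $t$.
\end{proof}

\subsection{Undecidability}\label{sec:undecidable}

As \eqref{eq:intro} shows, conversion can depend on whether a test can be rewritten without a bound variable.
We make this depend on an unbounded search.

\begin{construction}[$\T_1$]
Fix a primitive recursive function $f:\mathbb N\to\mathbb N$ with undecidable range.
The theory $\T_1$ has sorts $\iota$ and $X$, and no operation involves $X$.
Its \emph{arithmetic part} consists of zero $\op z$, successor $\op s$, and the symbols and equations of a primitive recursive definition of $f$, whose symbol is $\op f$.
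It has four further operations, subject to the following equations.
\begin{align*}
\op l(x,x,y)&=\op z&\op e(x,x,y,m)&=\op l(x,y,\op f(m))&\op d(x,x,y)&=\op z\\
\op r(x,x,y)&=\op z&\op e(y,x,y,m)&=\op r(x,y,\op f(m))&\op d(y,x,y)&=\op z
\end{align*}
\end{construction}

Read from left to right, the equations form a finite rewriting system.
It terminates, by the lexicographic path order in which each symbol exceeds the other symbols used to define it.
The only critical pairs arise from $\op e(x,x,x,m)$ and $\op d(x,x,x)$, and both join at $\op z$.
The system is therefore convergent, and the word problem of $\T_1$ is decidable.

\begin{theorem}[Undecidability]\label{thm:undecidable}
Conversion in $\Lambda(\T_1)$ is undecidable.
Hence $\Lambda(\T_1)$ has no computable normalization function.
\end{theorem}
\begin{proof}
Put $U\triangleq X\to0$ and $B\triangleq U\to2$, and work in the context
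\[
g:B\to\iota\enspace,\qquad h:\iota\to B\enspace,\qquad p:(\iota\to\iota)\to2\enspace.
\]
Let $a\triangleq g\,(\lambda w.\,\true)$ and $a'\triangleq g\,(\lambda w.\,\false)$.
For $n\in\mathbb N$, with numeral $\underline n$, and $w:U$, put
\[
J_n\triangleq\lambda y.\,\cond\bigl(h\,y\,w,\ \op l(a,a',\underline n),\ \op r(a,a',\underline n)\bigr)\enspace,\qquad H_n\triangleq\lambda w.\,p\,J_n\enspace.
\]
We show that $n$ is in the range of $f$ if and only if
\begin{equation}\label{eq:test}
\op d(g\,H_n,\,a,\,a')\cong\op z\enspace.
\end{equation}

Suppose first that $n=f(m)$.
Any two terms of type $U$ are convertible, so in the presence of $w:U$ we have $h\,y\cong\lambda w'.\,h\,y\,w$.
Case analysis on $h\,y\,w$ and the equations for $\op e$ then give
\[
J_n\cong J\triangleq\lambda y.\,\op e(g\,(h\,y),\,a,\,a',\,\underline m)\enspace.
\]
The variable $w$ does not occur in $J$.
So $H_n\cong\lambda w.\,p\,J$, and case analysis on $p\,J$ proves \eqref{eq:test}.

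Suppose now that $n$ is not in the range of $f$.
We build a model refuting \eqref{eq:test}.

\emph{An algebra.}
Let $M\triangleq\mathbb N\times\{O,L,R\}$, and call the two components the height and the tag.
We also write $O,L,R$ for the elements of height $0$.
Let $\op z$ be $O$, and let $\op s$ increase the height.
Interpret the other arithmetic symbols by their defining equations, using the base clause of a recursion at all three elements of height $0$.
On heights these operations compute their usual values.
Let $\op e$ and $\op d$ be constantly $O$.
If $x\ne y$ and $v$ has height $n$, put $\op l(x,y,v)\triangleq L$ and $\op r(x,y,v)\triangleq R$; otherwise let both be $O$.
No value of $\op f$ has height $n$, so all the equations hold.

Call two elements \emph{close} if they have the same height and their set of tags is not $\{L,R\}$.
Every operation sends componentwise close arguments to close results.
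For the arithmetic symbols this follows by induction on their definitions, with an inner induction on the height for a recursion.
Each other operation has its range in $\{O,L\}$ or in $\{O,R\}$.

\emph{A category.}
Let $C$ be Cantor space, and write $S^C$ for the set of locally constant maps from $C$ to a set $S$.
The functor $(S_1,S_2)\mapsto S_1^C\times S_2$ from $\mathbf{Set}^2$ to $\mathbf{Set}$ preserves finite products.
Its Artin gluing is therefore bicartesian closed, and the projection to $\mathbf{Set}^2$ preserves this structure \citep{carboni}.
An object is a triple of sets $(A_0;A_1,A_2)$ with a map $A_0\to A_1^C\times A_2$, written $v\mapsto(v_1,v_2)$.
Finite products and coproducts are componentwise.
An element of $(A\to A')_0$ is a triple
\[
k_0:A_0\to A'_0\enspace,\qquad k_1\in(A_1\to A'_1)^C\enspace,\qquad k_2:A_2\to A'_2
\]
such that $k_0(v)_1(\xi)=k_1(\xi)(v_1(\xi))$ and $k_0(v)_2=k_2(v_2)$ for all $v\in A_0$ and $\xi\in C$.

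Interpret $X$ by $(\emptyset;\emptyset,1)$.
Then $U$ is $(\emptyset;1,\emptyset)$, and $B$ is $(2^C;2,1)$ with the identity as its structure map.
Interpret $\iota$ by $(I;M,1)$, where $I$ is the free algebra on generators $[\beta]$ for $\beta\in2^C$.
Its structure map is the homomorphism given by $[\beta]_1\triangleq j\circ\beta$, where $j(\true)\triangleq O$ and $j(\false)\triangleq L$.
For every $v\in I$, any two values of $v_1$ are close, since this is true of the generators.

\emph{An environment.}
Let $\chi:M\to2$ be true exactly at $O$.
Define $g$ by $g_0(\beta)\triangleq[\beta]$ and $g_1(\xi)\triangleq j$.
Define $h$ by $h_0(v)\triangleq\chi\circ v_1$ and $h_1(\xi)\triangleq\chi$.
The components $g_2$ and $h_2$ are forced.
In the component indexed by $1$, the term $J_n$ then denotes the function $D:M\to M$ that sends $O$ to $L$ and everything else to $R$.

We claim that no $k\in(\iota\to\iota)_0$ has $D$ as a value of $k_1$.
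Otherwise $k_1$ equals $D$ on a non-empty clopen set.
Choose $\beta\in2^C$ taking both truth values on this set.
Then $k_0([\beta])_1$ takes the values $D(O)=L$ and $D(L)=R$, which are not close.
This proves the claim.

Fix a non-constant $\beta_0\in2^C$.
Let $p_0$ and $p_2$ be constantly $\false$, and let $p_1(\xi)(D')$ be $\true$ exactly when $D'=D$ and $\beta_0(\xi)=\true$.
By the claim, this triple is an element of $((\iota\to\iota)\to2)_0$.
In the resulting environment, $H_n$ denotes $\xi\mapsto p_1(\xi)(D)$, which is $\beta_0$.
The left side of \eqref{eq:test} therefore denotes $\op d([\beta_0],[\true],[\false])\in I$.
The three generators are distinct, so this term is irreducible and differs from $\op z$.
\end{proof}

\begin{remark}
Without the sort $X$, the same theory has a normalization algorithm by theorem~\ref{thm:main}.
Also, every instance of \eqref{eq:test} holds in every model in sets, because there $U$ has at most one element.
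So $\Lambda(\T_1)$ is not complete for its models in sets.
\end{remark}

\begin{theorem}\label{thm:undecidable2}
There is a finitely presented two-sorted theory with decidable word problem over which conversion is undecidable already for function types and $2$.
\end{theorem}
\begin{proof}
Keep the arithmetic part of $\T_1$, and $\op d$ with its equations.
Add operations $\op k:X,\iota\to\iota$ and $\op c:\iota\to\iota$, with
\[
\op k(x,y)=\op k(x',y)\enspace,\qquad\op k(x,\op f(m))=\op c(m)\enspace.
\]
Over generators none of which has sort $X$, these two equations have no instances.
Otherwise they make $\op k$ an uninterpreted unary symbol and $\op c$ an abbreviation.
In both cases the remaining convergent system decides the word problem.

Take $g:(X\to2)\to\iota$ and $p:\iota\to2$, and put $H_n\triangleq\lambda x.\,p\,(\op k(x,\underline n))$.
Define $a$ and $a'$ as before.
If $n=f(m)$, then $H_n\cong\lambda x.\,p\,(\op c(\underline m))$, and case analysis on $p\,(\op c(\underline m))$ proves \eqref{eq:test}.

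Otherwise use the same category, with $X$ interpreted by $(\emptyset;1,\emptyset)$.
In $M$, let $\op c$ be constantly $O$, and let $\op k(x,y)$ be $L$ if $y$ has height $n$ and $O$ if not.
Interpret $\iota$ by $(I;M,1)$, where $I$ is free on the generators $[\beta]$ and each $[\beta]_1$ is constantly $O$.
No element of $I$ involves $\op k$, so $L$ is not a value of $v_1$ for any $v\in I$.
We may thus define $p$ as before, with $L$ in place of $D$.
Define $g$ by $g_0(\beta)\triangleq[\beta]$, with $g_1$ constantly $O$.
Again $H_n$ denotes $\beta_0$, and \eqref{eq:test} fails.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{Summary of Results}

Over one base type, the normalization theorem of \cite{berry} extends to all the bicartesian-closed type formers and to every algebraic theory with a decidable word problem.
That hypothesis is necessary, and the proof still avoids neutral and normal terms.
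With several base types the theorem persists when all sorts have closed terms, and when the theory is separated.
Without such a restriction it fails for two base types, although conversion of Boolean terms remains decidable.

\subsection{Further Work}

Our positive conditions for several base types are sufficient, and we have not characterized the individual many-sorted theories with decidable conversion.
We have also not treated a one-sorted theory with uninterpreted base types in the absence of the empty type.
In contexts that are not full, it would be useful to replace the final search for a representative by a direct construction.
Finally, the codes in the proof of theorem~\ref{thm:complete} suggest a presentation of the model by partial equivalence relations, which could be formalized in the library of \cite{berry}.

\end{document}
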